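\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\oB}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}

\newenvironment{proof}{\noindent{\em Proof}.}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.5cm}}
\newenvironment{altproof}[1]{\noindent{\em Proof of {#1}}.}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.5cm}}

\begin{document}
\title{The shape of Poincar\'e--Sobolev extremals in a ball:\\
the quasilinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}
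\maketitle

\begin{abstract}
\noindent We consider minimizers of $\|\nabla u\|_q/\|u\|_p$ among functions with zero mean on the unit ball of $\R^N$, $N\ge2$. For all $p,q\in(1,\infty)$ with $p$ subcritical or critical, we prove that every minimizer is axially symmetric, strictly monotone in the polar angle and along the axis, and has no critical points except the two poles. Gir\~ao and Weth obtained this for $q=2\le p$ and asked about the general case. We also show that the gradient always lies in an explicit cone. Minimizers are antisymmetric, and unique up to rotations and scalar multiples, if $(p,q)$ is close to $(2,2)$. In the plane this holds for every $q\ge2$ if $p$ is close to $2$. In every dimension, antisymmetry fails once $p$ exceeds a bound which is independent of $q$.
\end{abstract}

\section{Introduction and main results}

Let $B\subset\R^N$ be the open unit ball, and normalize Lebesgue measure so that $|B|=1$. Let $p,q\in(1,\infty)$ with $p\le q^*$, where $q^*=\frac{Nq}{N-q}$ for $q<N$ and $q^*=\infty$ otherwise. The Poincar\'e--Sobolev inequality
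\begin{equation}\label{eq:PS}
\Lambda\,\Bigl\|v-\int_Bv\Bigr\|_p^q\le\|\nabla v\|_q^q,\qquad v\in W^{1,q}(B),
\end{equation}
holds with the best constant
\begin{equation}\label{eq:min}
\Lambda=\Lambda_{p,q}=\inf\Bigl\{\frac{\|\nabla u\|_q^q}{\|u\|_p^q}\;:\;u\in W^{1,q}(B)\setminus\{0\},\ \int_Bu=0\Bigr\}.
\end{equation}
The infimum is attained for $p<q^*$. For $p=q^*$ our results apply whenever it is attained.

For $N=1$ the minimizers are strictly monotone, and they are odd precisely when $p\le3q$; see Nazarov \cite{Naz} and the references there. For $N\ge2$, Gir\~ao and Weth proved the following theorem. Given a unit vector $e$, we write $r=|x|$ and $\theta=\arccos(x\cdot e/|x|)$, and we call $u$ {\em antisymmetric} if $u(x-2(x\cdot e)e)=-u(x)$.

\begin{Thm}[{\cite[Theorem 1.3]{GW}}]\label{thm:GW}
Let $q=2\le p$. Every minimizer $u$ is, for a suitable $e$, a function of $r$ and $\theta$, with $u_\theta<0$ off the axis and $\partial_eu>0$ on $\oB\setminus\{\pm e\}$. Its derivatives in directions orthogonal to $e$ have four nodal domains. For $p$ close to $2$ it is antisymmetric and, given its axis, unique up to a factor. For $N=2$ and large $p$ it is not antisymmetric.
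\end{Thm}

They also proved the axial symmetry for $q=2$, $1<p<2$. In \cite[Remark~1.4(ix)]{GW} they asked whether the symmetry, monotonicity and nodal properties persist for $q\ne2$ and all $1<p<q^*$. Parts (a)--(c) of our main theorem answer this question completely.

\begin{Thm}\label{thm:main}
Let $N\ge2$, $p,q\in(1,\infty)$, $p\le q^*$, and let $u$ be a minimizer of {\rm(\ref{eq:min})}. Then $u\in C^1(\oB)$, and there is a unit vector $e$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $u$ is a function of $r$ and $\theta$ alone.
\item[{\rm(b)}] $u_\theta<0$ whenever $0<r\le1$ and $0<\theta<\pi$.
\item[{\rm(c)}] $\partial_eu>0$ on $\oB\setminus\{\pm e\}$, and
\begin{equation}\label{eq:cone}
\nabla u(x)\in\{\alpha(e+x)+\beta(e-x):\alpha,\beta>0\}\qquad\text{for }x\in\oB\setminus\R e.
\end{equation}
For each unit vector $\tau\perp e$, the function $\partial_\tau u$ has exactly four nodal domains.
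\item[{\rm(d)}] There are numbers $\delta_N>0$ and, for $q\ge2$, $\delta(q)>0$ such that the following holds. If
$$
|p-2|+|q-2|<\delta_N,\qquad\text{or if}\qquad N=2,\ q\ge2,\ |p-2|<\delta(q),
$$
then $u$ is antisymmetric, and all minimizers with axis $\R e$ are multiples of $u$.
\item[{\rm(e)}] There is $p_0$, depending only on $N$, such that $u$ is not antisymmetric if $p\ge p_0$.
\end{itemize}
\end{Thm}

\begin{Rem}{\rm
(i) Property (\ref{eq:cone}) says that $u$, as a function of the distances $|x-e|$ and $|x+e|$, decreases in the first and increases in the second. This sharpens Theorem~\ref{thm:GW} even for $q=2$.

(ii) By (e), the one-dimensional threshold $p=3q$ has no analogue growing with $q$ when $N\ge2$. Even the extremals of the Poincar\'e inequality, $p=q$, are not antisymmetric for large $q$. The proof also makes the last statement of Theorem~\ref{thm:GW} explicit: $p\ge12$ suffices.

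(iii) Parts (d) and (e) do not determine the whole region of antisymmetry. In particular, we do not know whether (d) holds near $p=2$ for the remaining values of $q$. Also, (e) is void if $q^*<p_0$.}
\end{Rem}

Let us mention related work. For $q=2$, $N=3$ and $p$ close to $6$, Zhang \cite{Zhang} has recently shown that antisymmetry fails. Versions of Theorem~\ref{thm:GW} for noncoercive and for weighted functionals, quadratic in the gradient, appear in \cite{BCGM,BCCM}. Under the constraint $\int|u|^{p-2}u=0$, axial symmetry and nonradiality for $q=2$ are proved in \cite{PW,ST}, and the quasilinear problem is studied in \cite{MSS}.

We now outline the method. The monotonicity proof in \cite{GW} uses unique continuation and moving planes. For $q\neq2$ these tools are not available at critical points. Instead, we differentiate $u$ along rotations about {\em every} point $se$, $|s|\le1$, of the axis. The Neumann condition gives all these derivatives a sign on the boundary, and the second variation carries this sign into the interior. The only obstruction is a shell on which $u$ is radial, and we exclude it by translating the shell. The resulting cone condition makes $\partial_eu$ locally comparable to $|\nabla u|$. Then $(\partial_eu)^{q-1}$ is a supersolution of a locally {\em uniformly} elliptic equation, even across critical points, and so it cannot vanish. We do all this for symmetric minimizers first, and only afterwards deduce that every minimizer is symmetric.

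Several ingredients have precedents. Derivatives along rigid motions serve as test functions for semilinear problems in \cite{AP,GW,Miy}. Radial solutions of Dirichlet problems for the $q$-Laplacian are excluded in \cite{ADS,BK} by moving an inner ball. Our use of polarization builds on \cite{BS,BWW}. Part (d) combines the perturbation scheme of \cite{GW} with the sliding method \cite{BN}, and part (e) develops the idea of \cite{GW} of weighting the two halves of an antisymmetric function differently.

Section~\ref{sec:lin} treats the linearized equation, and Section~\ref{sec:shell} excludes radial shells. Parts (a)--(c) are proved in Sections~\ref{sec:mono} and~\ref{sec:sym}, part (d) in Section~\ref{sec:anti}, and part (e) in Section~\ref{sec:break}.

Throughout, $q'=q/(q-1)$ and $B_+=\{x\in B:x_1>0\}$. Integrals without a domain are over $B$. If $O$ is relatively open in $\oB$, a function with compact support in $O$ need not vanish on $O\cap\partial B$, and $H^1_\loc(O)$ is understood up to that part of the boundary.

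\section{The linearized equation}\label{sec:lin}

From now on, minimizers are normalized by $\|u\|_p=1$. We put
$$
X=|\nabla u|^{q-2}\nabla u,\qquad g(t)=|t|^{p-2}t,\qquad f(t)=\Lambda g(t)+\mu,\qquad\mu=-\Lambda\int g(u).
$$
The Euler equation is $-\Delta_qu=f(u)$ with the Neumann condition, that is,
\begin{equation}\label{eq:EL}
\int X\cdot\nabla\eta=\int f(u)\eta\qquad\text{for }\eta\in W^{1,q}(B).
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(F1)] $u$ is bounded, by Moser iteration (see \cite{MW} for critical growth). Hence $u\in C^{1,\alpha}(\oB)$, with a bound in terms of $\|u\|_\infty$ and $\|f(u)\|_\infty$ \cite[Theorem 2]{Lie}. The exponent $\alpha$ and the bound are locally uniform in $q$; see also \cite[Theorem 1.3]{Ant}.
\item[(F2)] $X\in H^1(B)$. By \cite{CM}, this holds for the Neumann problem in any bounded convex domain when the right hand side is in $L^2$.
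\item[(F3)] Let $O$ be connected and relatively open in $\oB$, and let $\tilde A$ be a measurable matrix field which is bounded and uniformly elliptic on compact subsets of $O$. If $0\le h\in C(O)\cap H^1_\loc(O)$ and $\int\tilde A\nabla h\cdot\nabla\eta\ge0$ for all $0\le\eta\in C_c^\infty(O)$, then $h>0$ or $h\equiv0$.
\end{itemize}
Fact (F3) follows from the weak Harnack inequality \cite[Theorem 8.18]{GT}, after flattening and even reflection at boundary points. It has the following consequence.
\begin{itemize}
\item[(F4)] Let $u\le v$ be $C^1$ solutions of (\ref{eq:EL}) near $y\in\oB$, with the same $f$. If $u(y)=v(y)$ and $\nabla u(y)\ne0$, then $u=v$ near $y$.
\end{itemize}
Indeed, $\nabla v(y)=\nabla u(y)\neq0$ and $f$ is increasing, so $v-u$ is a supersolution of a uniformly elliptic equation near $y$.

Let $G=\{x\in\oB:\nabla u(x)\ne0\}$. Almost everywhere on $G$ we define
$$
A=|\nabla u|^{q-2}\Bigl(I+(q-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Bigr),\qquad V=\Lambda(p-1)|u|^{p-2}>0.
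$$
We set $A=0$, $V=0$ outside $G$, and
$$
Q(\psi,\eta)=\int\bigl(A\nabla\psi\cdot\nabla\eta-V\psi\eta\bigr).
$$
A {\em Killing field} is a field $K(x)=Mx+\xi$ with a skew-symmetric matrix $M$.

\begin{Lem}\label{lem:lin}
Let $K$ be a Killing field, $\phi=K\cdot\nabla u$ and $Y=(K\cdot\nabla)X-MX\in L^2(B)$. Then $\phi\in H^1_\loc(G)$, $Y=A\nabla\phi$ a.e.\ in $G$, and $Y=0$ a.e.\ outside $G$. Moreover,
\begin{equation}\label{eq:Y}
\int Y\cdot\nabla\eta=-\int f(u)\,K\cdot\nabla\eta
\end{equation}
for all $\eta\in C^\infty_c(B)$, and for all $\eta\in C^\infty(\oB)$ if $\xi=0$. Finally, $V\in L^1_\loc(G\cap B)$ and
\begin{equation}\label{eq:lin}
Q(\phi,\eta)=0\qquad\text{for }\eta\in H^1(B)\cap C_c(G\cap B).
\end{equation}
\end{Lem}

\begin{proof}
On $G$, $\nabla u$ is a smooth function of $X$, so (F2) gives $\nabla u\in H^1_\loc(G)$ and $\partial_iX=A\,\partial_i\nabla u$. Since $\nabla\phi=(K\cdot\nabla)\nabla u-M\nabla u$ and $M\nabla u\perp\nabla u$, we get $A\nabla\phi=Y$. Outside $G$ we have $X=0$, hence $\nabla X=0$ a.e.

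The field $K$ is divergence free, and it is tangent to $\partial B$ if $\xi=0$. Integration by parts gives $\int Y\cdot\nabla\eta=-\int X\cdot\nabla(K\cdot\nabla\eta)$, so (\ref{eq:Y}) follows from (\ref{eq:EL}). Near a point of $G\cap B$ we can use $u$ as a coordinate. Hence $f(u)\in W^{1,1}_\loc(G\cap B)$ with gradient $V\nabla u$. This gives (\ref{eq:lin}) for smooth $\eta$, and by mollification in general.
\end{proof}

Let $\cT$ be the space of functions in $H^1(B)\cap C_c(G\cap B)$ which are odd in $x_1$. If $q>2$, we enlarge $\cT$ by taking its span with the function $x_1$.

\begin{Lem}\label{lem:second}
We have $\int V|\nabla u|^2<\infty$, and $V\in L^1(B)$ if $q>2$. If $u$ is even in $x_1$, then $Q(\psi,\psi)\ge0$ for all $\psi\in\cT$.
\end{Lem}

\begin{proof}
Let $\psi\in C^1(\oB)$ have mean zero and, if $q\le2$, compact support in $G$. Then $h(t)=\Lambda^{-1}\|\nabla(u+t\psi)\|_q^q$ is of class $C^2$ near $0$, $h(0)=1$, and $\|u+t\psi\|_p^p\le h(t)^{p/q}$. Fatou's lemma, applied to the nonnegative functions $t^{-2}(|u+t\psi|^p+|u-t\psi|^p-2|u|^p)$, yields
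\begin{equation}\label{eq:fatou}
\frac p\Lambda\int V\psi^2\le(h^{p/q})''(0).
\end{equation}
For $q>2$, the choices $\psi=x_i$ and $\psi=|x|^2-\int|x|^2$ show that $V\in L^1(B)$. For $p\ge2$, $V$ is bounded. For $p<2$, $q\le2$, we test (\ref{eq:EL}) with $(u^2+\eps)^{(p-2)/2}u$ and obtain $\int V|\nabla u|^q<\infty$ from Fatou's lemma. As $\nabla u$ is bounded, $\int V|\nabla u|^2<\infty$ in all cases.

If $u$ is even and $\psi$ is odd in $x_1$, then $h'(0)=0$, and the right hand side of (\ref{eq:fatou}) equals $\frac p\Lambda\int A\nabla\psi\cdot\nabla\psi$. The last assertion follows by mollification.
\end{proof}

\begin{Lem}\label{lem:key}
Let $u$ be even in $x_1$, and let $\phi$, $Y$ be as in Lemma~{\rm\ref{lem:lin}}. Suppose that $\omega\subset B_+$ is open, $\phi>0$ in $\omega$, and $\phi=0$ on $\partial\omega$. Then $\omega$ is a union of components of $G\cap B_+$. If $q>2$, then also
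\begin{equation}\label{eq:flux}
\int_\omega Y\cdot e_1=\int_\omega V\phi\,x_1.
\end{equation}
\end{Lem}

\begin{proof}
For $\eps>0$, the function $\zeta_\eps=(\phi-\eps)^+\one_\omega$ has compact support in $\omega\subset G$. Let $\psi_\eps\in\cT$ be its odd extension. By (\ref{eq:lin}) with $\eta=\zeta_\eps$,
$$
Q(\psi_\eps,\psi_\eps)=2\int V\eps\,\zeta_\eps\to0\qquad\text{as }\eps\to0;
$$
the integrand is dominated by $V\phi^2\in L^1(B)$. Since $Q$ is nonnegative on $\cT$, the Cauchy--Schwarz inequality gives $Q(\psi_\eps,\eta)\to0$ for every $\eta\in\cT$. For $q>2$, the choice $\eta=x_1$ gives (\ref{eq:flux}).

Next, $\zeta_\eps\to\phi\one_\omega$ uniformly and in $H^1_\loc(G\cap B_+)$. Hence $Q(\phi\one_\omega,\eta)=0$ for all $\eta\in C_c^\infty(G\cap B_+)$. Since $V\ge0$, (F3) shows that on each component of $G\cap B_+$ the function $\phi\one_\omega$ is positive or vanishes identically.
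\end{proof}

\section{Exclusion of radial shells}\label{sec:shell}

\begin{Prop}\label{prop:shell}
Let $u$ be a minimizer which is even in $x_1$. Let $x_0\cdot e_1=0$, $0\le r_1<r_2$ and $B':=B_{r_2}(x_0)\subset B$. Then it is impossible that $u(x)=U(|x-x_0|)$ for $r_1\le|x-x_0|\le r_2$, where
$$
U'\ne0\quad\text{on }(r_1,r_2),\qquad U'(r_1)=U'(r_2)=0.
$$
\end{Prop}

\begin{proof}
Suppose that $u$ has this form on the shell $\Sigma=\{r_1<|x-x_0|<r_2\}$.

{\em The case $q>2$.} Lemma~\ref{lem:key} applies to $\omega=\Sigma\cap B_+$ and one of the fields $K=\pm e_1$. The function $Y\cdot e_1=\pm\partial_1X_1$ is even in $x_1$, and its integral over $\Sigma$ is zero because $X=0$ on $\partial\Sigma$. So the left hand side of (\ref{eq:flux}) vanishes, while the right hand side is positive.

{\em The case $q\le2$.} Put $c=U(r_2)$. The equation $-(r^{N-1}|U'|^{q-2}U')'=r^{N-1}f(U)$ gives $\int_{r_1}^{r_2}r^{N-1}f(U)\,dr=0$. Since $f(U)$ is strictly monotone, $f(c)\ne0$. Also $\int_{B'}f(u)=0$, because $X=0$ on $\partial B'$. Hence
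$$
\gamma:=\int_{B'}\bigl(g(u)-g(c)\bigr)=-\Lambda^{-1}f(c)|B'|\ne0.
$$
The radial equation also gives $|U'(r)|^{q-1}\le C(r_2-r)$ for $r$ near $r_2$. For small $\delta>0$ define
$$
w=(u-c)\one_{B'}\in C^1_c(\R^N),\qquad w_\delta=w(\cdot-\delta e_1),\qquad v_\delta=u-w+w_\delta\quad\text{on }B,
$$
and let $E=(B'+\delta e_1)\setminus B'$. Then $|E|=O(\delta)$ and, uniformly,
\begin{equation}\label{eq:thin}
|\nabla w_\delta|=O(\delta^{q'-1}),\quad|w_\delta|=O(\delta^{q'})\quad\text{on }E,\qquad|\nabla u|=o(1)\quad\text{on }E\cap B.
\end{equation}
We have $v_\delta=c+w_\delta$ on $B'$, $v_\delta=u+w_\delta$ on $E\cap B$, and $v_\delta=u$ elsewhere. So, for a continuous integrand $\Psi[v]=\Psi(v,\nabla v)$ and for $\ell=1$ or $\ell=x_1$,
\begin{align*}
\int\bigl(\Psi[v_\delta]-\Psi[u]\bigr)\ell={}&\int_{\R^N}\bigl(\Psi[c+w_\delta]-\Psi[c+w]\bigr)\ell\\
&+\int_{E\cap B}\bigl(\Psi[u+w_\delta]-\Psi[u]\bigr)\ell-\int_E\bigl(\Psi[c+w_\delta]-\Psi[c]\bigr)\ell.
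\end{align*}
The first term on the right is $0$ for $\ell=1$, and it is $\delta\int_{B'}(\Psi[u]-\Psi[c])$ for $\ell=x_1$. We estimate the other two by (\ref{eq:thin}), noting that $\xi\mapsto|\xi|^{q-2}\xi$ is H\"older continuous with exponent $q-1$. Since $\int X_1=\int g(u)x_1=0$ by symmetry, we find
\begin{gather*}
\int v_\delta=O(\delta^{q'+1}),\qquad\|v_\delta\|_p^p=1+O(\delta^{q'+1}),\qquad\|\nabla v_\delta\|_q^q=\Lambda+o(\delta^{q'}),\\
\int|\nabla v_\delta|^{q-2}\partial_1v_\delta=O(\delta^2),\qquad\int g(v_\delta)x_1=\gamma\delta+o(\delta).
\end{gather*}
Fix $\kappa\in\R$ and let $v=v_\delta+\kappa\delta^{q'-1}x_1$. By convexity,
\begin{equation}\label{eq:convex}
\Bigl\|v-\int v\Bigr\|_p^p\ge\|v_\delta\|_p^p+p\int g(v_\delta)\Bigl(\kappa\delta^{q'-1}x_1-\int v\Bigr)=1+p\gamma\kappa\delta^{q'}+o(\delta^{q'}).
\end{equation}
For $q\le2$ we have $|\xi+\zeta|^q\le|\xi|^q+q|\xi|^{q-2}\xi\cdot\zeta+C_q|\zeta|^q$. As $(q'-1)q=q'$, this gives
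$$
\|\nabla v\|_q^q\le\Lambda+C_q|\kappa|^q\delta^{q'}+o(\delta^{q'}).
$$
Inserting both estimates in (\ref{eq:PS}) and letting $\delta\to0$, we get $\Lambda q\gamma\kappa\le C_q|\kappa|^q$ for all $\kappa\in\R$. This is impossible, since $q>1$ and $\gamma\ne0$.
\end{proof}

\section{Strict monotonicity of symmetric minimizers}\label{sec:mono}

A function is {\em foliated Schwarz symmetric} with respect to $e$ if it depends only on $r$ and $\theta$ and is nonincreasing in $\theta$.

\begin{Prop}\label{prop:mono}
If a minimizer $u$ is foliated Schwarz symmetric with respect to $e$, then it satisfies {\rm(b)} and {\rm(c)} of Theorem~{\rm\ref{thm:main}}.
\end{Prop}

We take $e=e_N$. On $\oB\setminus\R e$ we can write
$$
\nabla u=a\,e+b\,x
$$
with continuous, axially symmetric functions $a$ and $b$. Since $u_\theta=-ar\sin\theta$, we have $a\ge0$. The Neumann condition reads $b=-ax_N$ on $\partial B$. For $s\in\R$, the Killing field $K_s=x_1e-(x_N-s)e_1$ generates rotations about the point $se$. We put $\phi_s=K_s\cdot\nabla u=\phi_0+s\,u_{x_1}$. Then $\phi_s=0$ on $\{x_1=0\}$, and for $x_1>0$
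\begin{equation}\label{eq:phis}
\phi_s=x_1(a+sb),\qquad\text{so that}\qquad\phi_s=x_1a\,(1-sx_N)\quad\text{on }\partial B.
\end{equation}

\begin{Lem}\label{lem:cone}
We have $|b|\le a$.
\end{Lem}

\begin{proof}
Otherwise $\omega=\{x\in B_+:\phi_s<0\}$ is nonempty for some $s\in[-1,1]$. By (\ref{eq:phis}), $\phi_s\ge0$ on $\partial B_+$, so $\phi_s=0$ on $\partial\omega$. By Lemma~\ref{lem:key}, $\omega$ contains a component $D$ of $G\cap B_+$. We have
\begin{equation}\label{eq:bdD}
\nabla u=0\qquad\text{on }\partial D\cap\{x_1>0\}.
\end{equation}
At points of $B$ this holds because $D$ is a component. At points of $\partial B$, the equality $\phi_s=0$ forces $a=b=0$.

Consequently, every combination $\phi=\alpha\phi_0+\beta u_{x_1}$ vanishes on $\partial D$. Fix $y\in D$ and choose $(\alpha,\beta)\ne(0,0)$ with $\phi(y)=0$. By Lemma~\ref{lem:key}, each of the sets $D\cap\{\pm\phi>0\}$ is empty or equal to $D$. Neither contains $y$, so $\phi\equiv0$ in $D$.

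If $\alpha=0$, then $b=0$ in $D$, and $u$ is locally a function of $x_N$ there. So $\nabla u$ is constant on the ray $y+te_1$, $t\ge0$, until this ray meets $\partial D$. This contradicts (\ref{eq:bdD}).

If $\alpha\ne0$, then $\nabla u=b\,(x-x_0)$ in $D$, with $x_0=\frac\beta\alpha e$. So $u$ is locally a function of $|x-x_0|$ in $D$. Thus $|\nabla u|$ is locally constant on the intersection of $D$ with each half-sphere $\{|x-x_0|=\rho,\ x_1>0\}$. By (\ref{eq:bdD}), every such half-sphere which meets $D$ lies in $D$. Hence
$$
D=\{r_1<|x-x_0|<r_2,\ x_1>0\}
$$
for some $0\le r_1<r_2$. By symmetry, $u=U(|x-x_0|)$ on the whole shell, and $B_{r_2}(x_0)\subset B$ by convexity. We have $U'\ne0$ on $(r_1,r_2)$. Moreover $U'(r_1)=U'(r_2)=0$, by (\ref{eq:bdD}) and, if $r_1=0$, by $u_{x_1}(x_0)=0$. This contradicts Proposition~\ref{prop:shell}.
\end{proof}

Lemma~\ref{lem:cone} gives $|\nabla u|\le2a$ and $u_{x_N}\ge(1-|x_N|)a$. By continuity,
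\begin{equation}\label{eq:comp}
u_{x_N}\ge\tfrac12(1-|x_N|)|\nabla u|\quad\text{on }\oB,\qquad\phi_0\ge\tfrac12x_1|\nabla u|\quad\text{on }\overline{B_+}.
\end{equation}

\begin{Lem}\label{lem:pos}
We have $u_{x_N}>0$ in $B$ and $\phi_0>0$ on $\oB\cap\{x_1>0\}$.
\end{Lem}

\begin{proof}
Let $(O,K)$ be either $(B,e)$ or $(\oB\cap\{x_1>0\},K_0)$, and let $\phi$, $Y$ be as in Lemma~\ref{lem:lin}. By (\ref{eq:comp}), $\phi$ and $|\nabla u|$ are comparable on compact subsets of $O$. So the matrix field
$$
\tilde A=\frac{\phi^{2-q}}{q-1}\,A\quad\text{on }O\cap G,\qquad\tilde A=I\quad\text{on }O\setminus G,
$$
is bounded and uniformly elliptic on these subsets. Put $h=\phi^{q-1}$. The function $(h-\eps)^+$ vanishes near $O\setminus G$. Hence it belongs to $H^1_\loc(O)$, with gradient $\one_{\{h>\eps\}}\tilde A^{-1}Y$. Recall that $Y\in L^2(B)$ and $Y=0$ a.e.\ outside $G$. Letting $\eps\to0$, we find that $h\in H^1_\loc(O)$ and $\tilde A\nabla h=Y$ a.e.\ in $O$.

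Let $f_j$ be smooth increasing functions converging locally uniformly to $f$. For $0\le\eta\in C_c^\infty(O)$, (\ref{eq:Y}) gives
$$
\int\tilde A\nabla h\cdot\nabla\eta=-\int f(u)K\cdot\nabla\eta=\lim_{j\to\infty}\int f_j'(u)\,\phi\,\eta\ge0.
$$
Since $u$ is even in $x_1$ and not constant, $h\not\equiv0$. Thus $h>0$ on $O$ by (F3).
\end{proof}

\begin{altproof}{Proposition~{\rm\ref{prop:mono}} (completed)}
Lemma~\ref{lem:pos} and the axial symmetry give $a>0$, which is (b). Hence $G=\oB\setminus\{\pm e\}$, and $u_{x_N}>0$ on $G$ by (\ref{eq:comp}). The functions $\phi_{\pm1}$ are nonnegative in $B_+$ and positive on $\partial B\cap\{x_1>0\}$. By (\ref{eq:lin}) and (F3) they are positive in $B_+$. So $|b|<a$, and (\ref{eq:cone}) follows from
$$
\nabla u=\tfrac{a+b}2(e+x)+\tfrac{a-b}2(e-x).
$$
For the nodal domains we may take $\tau=e_1$. On $\partial B$ we have $u_{x_1}=-ax_1x_N$. So $u_{x_1}$ has opposite strict signs on the two connected sets $\{x\in\partial B:x_1>0,\ \pm x_N>0\}$, and each of them adjoins exactly one nodal domain in $B_+$. On the boundary of any further nodal domain $\omega\subset B_+$ we would have $u_{x_1}=0$. Lemma~\ref{lem:key} would then give $\omega=B_+$, which is absurd. As $u_{x_1}$ is odd in $x_1$, it has four nodal domains.
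\end{altproof}

\section{Axial symmetry of all minimizers}\label{sec:sym}

Together with Proposition~\ref{prop:mono}, the next result proves Theorem~\ref{thm:main}(a)--(c).

\begin{Prop}\label{prop:sym}
Every minimizer is foliated Schwarz symmetric.
\end{Prop}

Let $H=\{x\cdot n>0\}$ be a half-space, and let $\sigma$ be the reflection at $\partial H$. The polarization $v_H$ of $v$ equals $\max\{v,v\circ\sigma\}$ on $H$ and $\min\{v,v\circ\sigma\}$ elsewhere. For a.e.\ $x$, the values of $(v_H,|\nabla v_H|)$ at $x$ and $\sigma x$ are a permutation of those of $(v,|\nabla v|)$. Hence, if $v$ is a minimizer, so is $v_H$, with the same $\mu$. In particular $v_H\in C^1(\oB)$.

\begin{Lem}\label{lem:nocrit}
A minimizer $u$ has no critical point in $B$.
\end{Lem}

\begin{proof}
Put $m_v(r)=\min_{|x|=r}|\nabla v(x)|$. By (F1), the set $\mathcal C$ of minimizers $v$ with $\|v\|_\infty\le\|u\|_\infty$ and $m_v=m_u$ is compact in $C^1(\oB)$. It is invariant under polarization. Indeed, the functions $\min\{|\nabla v|,|\nabla v|\circ\sigma\}$ and $\min\{|\nabla v_H|,|\nabla v_H|\circ\sigma\}$ are continuous and agree a.e., so $m_{v_H}=m_v$.

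Let $v$ maximize $\int vx_N$ over $\mathcal C$. If $e_N\in H$, then
$$
0\ge\int(v_H-v)x_N=\int_{B\cap H}(v\circ\sigma-v)^+\,(x-\sigma x)\cdot e_N,
$$
so $v\ge v\circ\sigma$ on $B\cap H$. In other words, $v(x)\ge v(y)$ whenever $|x|=|y|$ and $x_N>y_N$. By continuity, $v$ is foliated Schwarz symmetric. Proposition~\ref{prop:mono} now gives $m_u=m_v>0$ on $[0,1)$.
\end{proof}

\begin{altproof}{Proposition~{\rm\ref{prop:sym}} (completed)}
We have $u\le u_H$ in $B\cap H$. By Lemma~\ref{lem:nocrit} and (F4), the set where equality holds is open and closed in $B\cap H$. So either $u\ge u\circ\sigma$ or $u<u\circ\sigma$ throughout $B\cap H$. Choose a unit vector $e$ such that $\int u\,x$ is a nonnegative multiple of $e$. If $e\in H$, then
$$
\int_{B\cap H}(u-u\circ\sigma)\,x\cdot n=\int u\,x\cdot n\ge0,
$$
so the first alternative holds. As in Lemma~\ref{lem:nocrit}, this means that $u$ is foliated Schwarz symmetric with respect to $e$.
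\end{altproof}

\section{Antisymmetry and uniqueness for $p$ close to 2}\label{sec:anti}

Let $\cM_{p,q}$ be the set of normalized minimizers which are foliated Schwarz symmetric with respect to $e=e_N$. By Theorem~\ref{thm:main}(a)--(c), every minimizer with axis $\R e$ is a multiple of an element of $\cM_{p,q}$. This set is invariant under $u\mapsto u^\dagger$, where $u^\dagger(x',x_N)=-u(x',-x_N)$. So Theorem~\ref{thm:main}(d) follows from the next result.

\begin{Prop}\label{prop:uni}
The set $\cM_{p,q}$ has exactly one element if $(p,q)$ is close to $(2,2)$, and also if $N=2$, $q>2$ is fixed and $p$ is close to $2$.
\end{Prop}

We first linearize the difference of two minimizers. The equation degenerates at the poles, and there we use a barrier.

\begin{Lem}\label{lem:blow}
Let $q\ge2$ and $\cM_{2,q}=\{u\}$. Let $(p_k,q_k)\to(2,q)$, and let $u_k\ne v_k$ belong to $\cM_{p_k,q_k}$. Then a subsequence of $w_k=(u_k-v_k)/\|u_k-v_k\|_\infty$ converges locally uniformly on $G=\oB\setminus\{\pm e\}$ to a bounded function $w\in H^1_\loc(G)$, $w\not\equiv0$. It satisfies $\int w=\int uw=0$ and
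\begin{equation}\label{eq:w}
Q(w,\eta)=0\qquad\text{for all }\eta\in H^1(B)\text{ vanishing near }\pm e,
\end{equation}
where $Q$ is the form associated with $u$, so that $V=\Lambda=\Lambda_{2,q}$.
\end{Lem}

\begin{proof}
Testing with $u$ shows $\limsup\Lambda_{p_k,q_k}\le\Lambda$. The exponents are uniformly subcritical, so Moser iteration and (F1) bound $u_k$ and $v_k$ in some $C^{1,\alpha}(\oB)$. Every limit point lies in $\cM_{2,q}$. Hence $u_k,v_k\to u$ in $C^1(\oB)$, $\Lambda_{p_k,q_k}\to\Lambda$, and $\eps_k:=\|u_k-v_k\|_\infty\to0$. Subtracting the equations gives
$$
-\Delta_{q_k}u_k+\Delta_{q_k}v_k=\eps_kF_k,\qquad F_k=V_kw_k-\int V_kw_k,
$$
where $V_k=\Lambda_{p_k,q_k}(p_k-1)\int_0^1|z_{k,t}|^{p_k-2}dt$ and $z_{k,t}=tu_k+(1-t)v_k$.

The functions $z_{k,t}$ increase in $x_N$. For some $c>0$ and large $k$, they satisfy $\partial_Nz_{k,t}\ge c$ wherever $|z_{k,t}|\le c$. Thus $|\{|z_{k,t}|<\eps\}|\le C\eps$, and $V_k\to\Lambda$ in $L^s(B)$ for every $s<\infty$. Near $\pm e$ the convergence is uniform.

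On compact subsets of $G$ we have $-\mathrm{div}(A_k\nabla w_k)=F_k$ with the conormal boundary condition, where $A_k\to A$ uniformly. By the Caccioppoli and De Giorgi--Nash estimates, a subsequence of $w_k$ converges locally uniformly, and weakly in $H^1_\loc(G)$, to a solution $w$ of (\ref{eq:w}). Clearly $\int w=0$. Dividing $\int(|u_k|^{p_k}-|v_k|^{p_k})=0$ by $\eps_k$, we get $\int uw=0$.

Suppose that $w\equiv0$. Since $u(e)>0$, there are $c_0,C_0>0$ such that, in a fixed neighborhood of $e$ and for large $k$,
$$
-\Delta_{q_k}u_k\ge c_0,\qquad-\Delta_{q_k}v_k\ge c_0,\qquad|F_k|\le C_0.
$$
Let $L=2C_0/c_0$, and choose $O=B\cap B_\rho(e)$ within this neighborhood so that $L\operatorname{osc}_Ou<\frac12$. Put
$$
\tilde v_k=v_k+\eps_k\Bigl(L\bigl(v_k-\inf_Ov_k\bigr)+\sup_{B\cap\partial O}|w_k|\Bigr).
$$
For large $k$ we have, in $O$,
$$
-\Delta_{q_k}\tilde v_k=(1+L\eps_k)^{q_k-1}(-\Delta_{q_k}v_k)\ge-\Delta_{q_k}v_k+C_0\eps_k\ge-\Delta_{q_k}u_k.
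$$
Both functions satisfy the Neumann condition, and $u_k\le\tilde v_k$ on $B\cap\partial O$. Testing with $(u_k-\tilde v_k)^+\one_O$ gives $u_k\le\tilde v_k$ in $O$, so $w_k\le\frac12+o(1)$ there. The same argument applies to $-w_k$ and, after a change of sign, near $-e$. This contradicts $\|w_k\|_\infty=1$.
\end{proof}

The next lemma is a variant of the classical scaling argument for sublinear equations.

\begin{Lem}\label{lem:scale}
Let $p<q$, and let $u,v\in\cM_{p,q}$ both have $\mu=0$. If $u\le0\le v$ on $\{x_N=0\}$, then $u\le v$ on $\{x_N>0\}$.
\end{Lem}

\begin{proof}
By Theorem~\ref{thm:main}(c), $v\ge cx_N$ and $u\le Cx_N$ on $\{x_N>0\}$, with $c,C>0$. Let $\kappa$ be the smallest number in $[1,\infty)$ with $u\le\kappa v$ there. Then $\tilde v=\kappa^{(p-1)/(q-1)}v$ satisfies $-\Delta_q\tilde v=\Lambda g(\kappa v)\ge-\Delta_qu$ on $\{x_N>0\}$. Testing with $(u-\tilde v)^+\one_{\{x_N>0\}}$ gives $u\le\tilde v$ there. Since $p<q$, this forces $\kappa=1$.
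\end{proof}

For $N=2$, let $T=\oB\cap\{x_1\ge0,\ x_2\ge0\}$, with the three sides
$$
S_0=T\cap\partial B,\qquad S_1=T\cap\{x_1=0\},\qquad S_2=T\cap\{x_2=0\}.
$$
We use the following fact of plane topology.
\begin{itemize}
\item[(T)] Two disjoint, connected, relatively open subsets of $T$ cannot both meet all three sides.
\end{itemize}
Indeed, the first set would contain a tripod with one end inside each side, and every component of the complement of this tripod misses a side.

\begin{Lem}\label{lem:disc}
If $N=2$ and $q>2$, then $\cM_{2,q}$ has exactly one element.
\end{Lem}

\begin{proof}
Note that $\mu=0$ for $p=2$. By Lemma~\ref{lem:scale}, it suffices to show that every $u\in\cM_{2,q}$ is antisymmetric. Let $v=u^\dagger$. Then $w=u-v$ is even in both variables and has mean zero. We claim that every component $\omega$ of $T\cap\{w\ne0\}$ meets $S_0$ and $S_1$. Exchanging $u$ and $v$, we may assume $w>0$ in $\omega$.

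If $\omega$ misses $S_0$, let $\Omega\subset B$ be the union of $\omega$ and its three mirror images, and let $\Phi_t$ be the flow of the constant field $e$. Otherwise, if $\omega$ misses $S_1$, let $\Omega\subset\{x_1>0\}$ be the union of $\omega$ and its mirror image in $\{x_2=0\}$, and let $\Phi_t$ be the flow of $K_0$. In both cases $\Omega$ is relatively open in $\oB$, $u>v$ in $\Omega$, and $u=v$ on $\overline\Omega\setminus\Omega$. Along each maximal orbit arc in $\Omega$, the functions $u$ and $v$ increase strictly, and they agree at the ends. So for $x\in\Omega$ there is a unique $t(x)\in(0,\pi)$ such that $\Phi_{t(x)}x$ lies on the arc through $x$ and
$$
u(x)=v(\Phi_{t(x)}x).
$$
Let $t^*=\sup_\Omega t>0$ and $P=\{x\in\Omega:t(x)=t^*\}$.

Suppose that $y_j\in\Omega$, $y_j\to y$ and $t(y_j)\to t^*$. In the case of rotations, $y\ne0$. For otherwise $u(0)=v(0)$, and since $\nabla u(0)=\nabla v(0)$ is a positive multiple of $e$, we would get $t(y_j)\to0$. Thus, in both cases, the arc from $y$ to $\Phi_{t^*}y$ is nontrivial, and it lies in $\overline\Omega$. At each of its points $z$ we have
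$$
u(z)\ge u(y)=v(\Phi_{t^*}y)\ge v(z),
$$
with at least one strict inequality. So the arc lies in $\Omega$, and $y\in P$. Hence $P$ is nonempty and compact. Near a point of $P$ we have $u\le v\circ\Phi_{t^*}$, so $P$ is relatively open in $\oB$ by (F4). This is absurd, as $P\ne\oB$, and the claim follows.

By (T), at most one component meets $S_2$. So $w$ does not change sign on $\{x_2=0\}$, where $w=2u=-2v$. We may therefore assume $u\le0\le v$ there. By Lemma~\ref{lem:scale} and evenness, $w\le0$ in $B$. Since $\int w=0$, we conclude that $u=v$.
\end{proof}

\begin{altproof}{Proposition~{\rm\ref{prop:uni}} (completed)}
Since $N\ge2$, there are smooth cutoffs $0\le\chi_j\le1$ which vanish near $\pm e$, equal $1$ outside shrinking neighborhoods of $\pm e$, and satisfy $\|\nabla\chi_j\|_2\to0$.

For $p=q=2$ the minimizers are Neumann eigenfunctions, and the axially symmetric ones are the multiples of a single function $u$ \cite[Section 3]{GW}. If the first assertion fails, Lemma~\ref{lem:blow} provides an axially symmetric $w$. By (\ref{eq:w}), $Q(\chi_jw,\chi_jw)=\int w^2|\nabla\chi_j|^2\to0$. So $w\in H^1(B)$ and $\|\nabla w\|_2^2\le\Lambda\|w\|_2^2$. Thus $w$ is a nonzero multiple of $u$, contrary to $\int uw=0$.

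Now let $N=2$, $q>2$ and $\cM_{2,q}=\{u\}$. Antisymmetric minimizers have $\mu=0$. So, by Lemma~\ref{lem:scale}, it suffices to prove antisymmetry for $p$ near $2$. If this fails, Lemma~\ref{lem:blow} with $v_k=u_k^\dagger$ provides a function $w$ which is even in both variables and changes sign. By (T), some component $\omega$ of $\{x\in T\setminus\{e\}:w(x)\ne0\}$ misses a side $S_i$. We may assume $w>0$ in $\omega$. According as $i=0,1,2$, we put
$$
(O,\phi)=(B,u_{x_2}),\qquad(G\cap\{x_1>0\},\phi_0),\qquad(G\cap\{x_2>0\},u).
$$
In each case $\phi>0$ on $O$, and $Q(\phi,\eta)\ge0$ for nonnegative $\eta\in H^1(B)$ with compact support in $O$. For $i=0,1$ this follows from (\ref{eq:Y}). For $i=2$ we have $Q(u,\eta)=(q-2)\Lambda\int u\eta$.

Let $\Omega$ be the union of $\omega$ and those of its mirror images which lie in $O$. Put $\zeta_j=(w-\frac1j)^+\one_\Omega$ and $\psi_j=\chi_j\zeta_j$. Then $\psi_j$ has compact support in $O$. Since $A$ is bounded, (\ref{eq:w}) with $\eta=\chi_j^2\zeta_j$ gives
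$$
Q(\psi_j,\psi_j)=\int\zeta_j^2\,A\nabla\chi_j\cdot\nabla\chi_j+\frac\Lambda j\int\chi_j^2\zeta_j\to0.
$$
On the other hand, Picone's identity reads
$$
Q(\psi_j,\psi_j)=Q\Bigl(\phi,\frac{\psi_j^2}\phi\Bigr)+\int_O\phi^2A\nabla\frac{\psi_j}\phi\cdot\nabla\frac{\psi_j}\phi,
$$
and both terms on the right are nonnegative. Hence $w\one_\Omega/\phi$ is constant on the connected set $O$, and so $w>0$ on $O$. By evenness, $w$ does not change sign, a contradiction.
\end{altproof}

\section{Antisymmetry breaking for large $p$}\label{sec:break}

It remains to prove Theorem~\ref{thm:main}(e), which we restate.

\begin{Prop}\label{prop:break}
There is $p_0=p_0(N)$ such that no minimizer is odd in $x_N$ if $p\ge p_0$.
\end{Prop}

The first lemma bounds $p$ in terms of $q$, and the second deals with large $q$.

\begin{Lem}\label{lem:b1}
If $p\ge\max\{2,q'\}$ and some minimizer $u$ is odd in $x_N$, then
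\begin{equation}\label{eq:nec}
(p-1)\Bigl(1-\frac{\|x_N\|_{q'}}{\|x_N\|_p}\Bigr)^2\le q-1.
\end{equation}
\end{Lem}

\begin{proof}
Let $m=\|u\|_1\le1$ and $v_t=u+t(|u|-m)$, so that $\int v_t=0$. Since $u$ is odd, for small $t$ we have
$$
\|\nabla v_t\|_q^q=\Lambda\,\frac{(1+t)^q+(1-t)^q}2,\qquad\|v_t\|_p^p=1+\frac{p(p-1)}2\,Jt^2+o(t^2),
$$
where $J=\int|u|^{p-2}(|u|-m)^2$. Thus (\ref{eq:PS}) gives $(p-1)J\le q-1$. By the Cauchy--Schwarz inequality and $\int|u|^{p-1}\le\int|u|^p=1$,
$$
J^{1/2}\ge\int|u|^{p-1}(|u|-m)\ge1-m.
$$
The function $\ell(x)=\sqrt{1-|x'|^2}-|x_N|$ has the same distribution on $B$ as $|x_N|$. Integrating along vertical chords from the plane $\{x_N=0\}$, we get
$$
m\le\int\ell\,|u_{x_N}|\le\|x_N\|_{q'}\Lambda^{1/q}\le\frac{\|x_N\|_{q'}}{\|x_N\|_p},
$$
where the last step is (\ref{eq:PS}) for $v=x_N$. This proves (\ref{eq:nec}).
\end{proof}

For $N=q=2$ we have $\|x_2\|_2=\frac12$ and $\|x_2\|_{12}^{12}=\frac{132}{4096}>(\frac34)^{12}$. So (\ref{eq:nec}) fails for all $p\ge12$.

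\begin{Lem}\label{lem:b2}
There are $p_1$ and $q_1$, depending only on $N$, such that no minimizer is odd in $x_N$ if $p\ge p_1$ and $q\ge q_1$.
\end{Lem}

\begin{proof}
The function $d(x)=|x-e_N|$ satisfies $|\nabla d|=1$, $d(e_N)=0$ and $\int d>\int(1-x_N)=1$. So there are $\kappa>1$ and $p_1$ with $\|d-\int d\|_p\ge\kappa$ for $p\ge p_1$. Hence $\Lambda_{p,q}^{1/q}\le1/\kappa$ for these $p$.

Suppose that $u_k$ are odd minimizers for exponents $(p_k,q_k)$ with $p_k\ge p_1$ and $q_k\to\infty$. Then $\|u_k\|_\infty\ge1$, and $\|\nabla u_k\|_s\le1/\kappa$ for all $s\le q_k$. By Morrey's embedding, a subsequence converges uniformly to a function $u$ which is odd in $x_N$ and satisfies $\|\nabla u\|_\infty\le1/\kappa$. Thus $|u|\le|x_N|/\kappa$, contrary to $\|u\|_\infty\ge1$.
\end{proof}

\begin{altproof}{Proposition~{\rm\ref{prop:break}} (completed)}
Suppose that $p\ge\max\{6,p_1\}$ and that some minimizer is odd in $x_N$. Then $q<q_1$ by Lemma~\ref{lem:b2}. Since $p\le q^*$, we have $\frac1q\le\frac1p+\frac1N\le\frac23$, that is, $q'\le3$. Now (\ref{eq:nec}) gives
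$$
p\le1+(q_1-1)\Bigl(1-\frac{\|x_N\|_3}{\|x_N\|_6}\Bigr)^{-2},
$$
and this bound depends only on $N$.
\end{altproof}

\begin{thebibliography}{99}

\bibitem{AP} Aftalion, A. and Pacella, F., {\it Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains.} C. R. Math. Acad. Sci. Paris 339 (2004), 339--344.

\bibitem{ADS} Anoop, T.V., Dr\'abek, P. and Sasi, S., {\it On the structure of the second eigenfunctions of the $p$-Laplacian on a ball.} Proc. Amer. Math. Soc. 144 (2016), 2503--2512.

\bibitem{Ant} Antonini, C.A., {\it Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type.} arXiv:2601.07140.

\bibitem{BWW} Bartsch, T., Weth, T. and Willem, M., {\it Partial symmetry of least energy nodal solutions to some variational problems.} J. Anal. Math. 96 (2005), 1--18.

\bibitem{BN} Berestycki, H. and Nirenberg, L., {\it On the method of moving planes and the sliding method.} Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

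\bibitem{BK} Bobkov, V. and Kolonitskii, S., {\it On qualitative properties of solutions for elliptic problems with the $p$-Laplacian through domain perturbations.} arXiv:1701.07408.

\bibitem{BCCM} Brock, F., Chiacchio, F., Croce, G. and Mercaldo, A., {\it Shape of extremal functions for weighted Sobolev-type inequalities.} arXiv:2311.01083.

\bibitem{BCGM} Brock, F., Croce, G., Guib\'e, O. and Mercaldo, A., {\it Symmetry and asymmetry of minimizers of a class of noncoercive functionals.} Adv. Calc. Var. 13 (2020), 15--32.

\bibitem{BS} Brock, F. and Solynin, A.Yu., {\it An approach to symmetrization via polarization.} Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{CM} Cianchi, A. and Maz'ya, V.G., {\it Second-order two-sided estimates in nonlinear elliptic problems.} Arch. Ration. Mech. Anal. 229 (2018), 569--599. The result used is Theorem 2.3 in arXiv:1703.07446.

\bibitem{GT} Gilbarg, D. and Trudinger, N.S., {\it Elliptic Partial Differential Equations of Second Order.} 2nd ed., Springer 1983.

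\bibitem{GW} Gir\~ao, P. and Weth, T., {\it The shape of extremal functions for Poincar\'e--Sobolev-type inequalities in a ball.} J. Funct. Anal. 237 (2006), 194--223; arXiv:1407.0315.

\bibitem{Lie} Lieberman, G.M., {\it Boundary regularity for solutions of degenerate elliptic equations.} Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MW} Marino, G. and Winkert, P., {\it Moser iteration applied to elliptic equations with critical growth on the boundary.} Nonlinear Anal. 180 (2019), 154--169.

\bibitem{MSS} McCurdy, S., Salda\~na, A. and Schiera, D., {\it On Neumann $p$-Laplacian Lane-Emden equations and their asymptotic relationship with relative isoperimetric problems.} arXiv:2606.08222.

\bibitem{Miy} Miyamoto, Y., {\it On the shape of the stable patterns for activator-inhibitor systems in two-dimensional domains.} Quart. Appl. Math. 65 (2007), 357--374.

\bibitem{Naz} Nazarov, A.I., {\it On an exact constant in the generalized Poincar\'e inequality.} J. Math. Sci. (New York) 112 (2002), 4029--4047.

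\bibitem{PW} Parini, E. and Weth, T., {\it Existence, unique continuation and symmetry of least energy nodal solutions to sublinear Neumann problems.} Math. Z. 280 (2015), 707--732.

\bibitem{ST} Salda\~na, A. and Tavares, H., {\it Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions.} J. Differential Equations 265 (2018), 6127--6165.

\bibitem{Zhang} Zhang, Y., {\it Antisymmetry breaking for critical Poincar\'e--Sobolev extremals in the three dimensional ball.} arXiv:2611.19890.

\end{thebibliography}
\end{document}
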